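\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Oc}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\sg}{\mathfrak s}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}
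\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title[Stable quasi-periodic solutions of KG]{Stable quasi-periodic solutions of the Klein--Gordon equation on ellipsoids, surfaces of revolution and compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an abstract theorem on the existence and linear stability of quasi-periodic solutions, with any number of frequencies, of forced nonlinear Klein--Gordon equations. It applies to every ellipsoid in $\R^3$ and to every positively curved surface of revolution, with no twist condition. It also applies to compact Lie groups and their homogeneous spaces, of any rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Quasi-periodic solutions of nonlinear wave equations on an interval have been known since \cite{Ku,Wa}. In higher dimension the theory covers a short list of geometries. We study the forced equation
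\begin{equation}\label{KG}
u_{tt}-\Delta u+mu=\eps f(\om t,x,u),\qquad x\in M,\quad\om\in\R^n,\quad m>0,
\end{equation}
on a closed Riemannian manifold $M$.

Following Bourgain's work on tori \cite{Bo}, quasi-periodic solutions of \eqref{KG} were constructed on the standard torus in \cite{BB}, on flat tori in \cite{BM}, and on compact Lie groups and homogeneous spaces in \cite{BCP}. The last paper raises the question of other manifolds. Periodic solutions are known on Zoll manifolds \cite{BBP}, and Dong \cite{Do} has recently treated the cubic equation in the disk with two frequencies. None of these results gives stability.

Linearly stable solutions were obtained for the Schr\"odinger equation on tori in \cite{EK}, and on $SU(2)$ and $SO(3)$ in \cite{CHP}. For the Klein--Gordon equation they were obtained on spheres in \cite{Gr,GP}, where the linear frequencies form well separated clusters. On a space of higher rank there are in general no such clusters. The reducibility theorem of \cite{Mo} on $\T^d$, for instance, concerns time dependent multiples of $\Delta$ plus operators of finite rank, and not multiplicative potentials.

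\medskip

Let us describe the two obstacles. Linearizing \eqref{KG} produces the divisors $(\theta+\om\cdot\ell)^2-\la_a^2$, where $\theta\in\R$, $\ell\in\Z^n$ and $\la_a^2$ is an eigenvalue of $-\Delta+m$. The multiscale analysis of \cite{FS,Bo,BB} requires that the small divisors form no long chains. On a homogeneous space this holds because $\la_a^2$ is a quadratic function on a lattice. On the disk, \cite{Do} shows that two independent steps of a chain would confine $\om$ near a curve, so that chains are straight, and then bounds their length by the curvature of the action curve. On a surface of revolution that curvature may vanish on an open set. On a triaxial ellipsoid the actions are singular at the separatrix.

We use Dong's observation away from the singular tori, and a count of eigenvalues near them. The curvature is replaced by a count of pairs of points on a straight chain. The outcome is weak: a chain at frequency $\La$ has extent at most $\La^{7/10}$. We therefore set up a multiscale scheme which needs nothing more. As in \cite{BP,Gr}, eigenspaces are treated as blocks, with norms that do not depend on a basis, so that their growing dimension does no harm.

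The second obstacle concerns stability. The divisors are quadratic in $\theta$, and Floquet exponents of opposite Krein signature (see \cite{YS}) could collide. We show that every localized quasi-mode has a definite signature. This fact is used twice. It lets us exclude double resonances, a step familiar from \cite{BG}; we do so by bounding the rank of a matrix of two-parameter determinants of the kind studied in \cite{At}. It also provides a sequence of almost conserved quadratic forms, which control the linearized flow for all times.

\medskip

We now state the result. Call a smooth periodic function \emph{simple} if it has exactly two critical points per period, both nondegenerate. Let $M$ be one of the following manifolds:
\begin{itemize}
\item[(a)] an ellipsoid in $\R^3$;
\item[(b)] a smooth sphere of revolution $dr^2+g(r)^2d\vartheta^2$ whose profile $g$ has a single critical point, which is nondegenerate (this holds when the curvature is positive);
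\item[(c)] a torus of revolution $g(y)^2(dy^2+d\vartheta^2)$ with $g>0$ simple, or a Liouville torus $(t_2(y_2)-t_1(y_1))(dy_1^2+dy_2^2)$ with $t_1,t_2$ simple;
\item[(d)] a quotient $G/G_0$ of a compact connected Lie group by a closed subgroup, with the metric induced by a bi-invariant metric of $G$.
\end{itemize}
Put $A=-\Delta+m$ and, for a function $v(t,x)$,
$$\|v\|_t^2=\|A^{1/4}v(t)\|_{L^2}^2+\|A^{-1/4}\p_tv(t)\|_{L^2}^2 .$$
This $H^{1/2}\times H^{-1/2}$ norm is the $\ell^2$ norm of the usual complex symplectic coordinates.

\begin{theorem}\label{thmKG}
Let $n\ge1$, $m>0$, $r_0\geq2$, and let $f\in C^\infty(\T^n\times M\times\R)$ be real. There are $\alpha,\eps_0>0$ such that for $0<\eps<\eps_0$ there is a Borel set
$$\G\subset[1,2]^n,\qquad\meas([1,2]^n\setminus\G)\le\eps^\alpha,$$
with the following property. For each $\om\in\G$ there is a real $u\in C^{r_0}(\T^n\times M)$, with $\|u\|_{C^{r_0}}\le\eps^{1/3}$, such that $u(\om t,x)$ solves \eqref{KG}. This solution is linearly stable: every solution $v$ of
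$$v_{tt}+Av=\eps\,\p_uf(\om t,x,u(\om t,x))\,v$$
with data in $H^{1/2}\times H^{-1/2}$ satisfies $\|v\|_t\le2\|v\|_{t'}$ for all $t,t'\in\R$.
\end{theorem}

In cases (a)--(c) we know of no earlier existence result, apart from the round sphere and, for $n=1$, Zoll surfaces. In case (d) existence goes back to \cite{BCP,BM}, and our contribution is the stability, for example on $SU(N)$, on Grassmannians and on products of spheres. Taking $f$ linear in $u$ gives a uniform bound for the linear equation with a small smooth quasi-periodic potential. We do not treat autonomous equations or arbitrary manifolds, and we do not claim reducibility to constant coefficients.

Theorem \ref{thmKG} follows from an abstract result stated in section \ref{s2}, whose hypotheses are checked in section \ref{s3}. Section \ref{s4} studies the linearized operator and section \ref{s5} the linearized flow. The iteration is carried out in section \ref{s6}.

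\section{Setting and abstract theorem.}\label{s2}

\noindent{\bf Notations.} $M$ is a closed Riemannian manifold of dimension $d$, $\Hc=L^2(M)$ and $\D=[1,2]^n$. On $\Z^n$ we use the maximum norm and we write $Q_R=\{\ell:|\ell|\le R\}$. Thus $|\om\cdot\ell|\le2n|\ell|$ for $\om\in\D$. The constants in $\lesssim$ and $O(\cdot)$ never depend on $\eps$, $\om$ or the scale under consideration.

\smallskip
\noindent{\bf Labels.} We are given an orthogonal decomposition $\Hc=\bigoplus_{a\in\E}E_a$, with projections $\Pi_a$, indexed by a subset $\E$ of a Euclidean space. The first coordinate of $a$ is denoted by $\la_a>0$, and $A=\la_a^2$ on $E_a$. We use no information on $\dim E_a$ beyond Weyl's bound $\sum_{\la_a\le N}\dim E_a\lesssim N^d$.

\subsection{Hypotheses on the spectrum.}\

\smallskip
\noindent{\bf Hypothesis A1 -- locality.} For every $s$ there are $r$ and $C$ such that, for $V\in C^r(M)$ and $K\ge1$, there is a bounded operator $V^K$ with
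$$\|V-V^K\|_{\Hc\to\Hc}\le CK^{-s}\|V\|_{C^r},\qquad\Pi_aV^K\Pi_b=0\quad\text{if }|a-b|>K.$$

Fix $\kappa\in(0,1/2]$. A \emph{chain at frequency $\La$} is a finite sequence $(\ell_i,a_i)$ in $\Z^n\times\E$ such that, for some $\theta\in\R$ and all $i$,
$$\frac\La8\le\la_{a_i}\le8\La,\qquad|\theta+\om\cdot\ell_i-\la_{a_i}|\le\frac8\La,\qquad|\ell_{i+1}-\ell_i|,\ |a_{i+1}-a_i|\le\La^\kappa .$$

\noindent{\bf Hypothesis A2 -- short chains.} For some $\kappa$ and every $\La\ge1$ there is a Borel set $\B_\La\subset\D$, of measure $\lesssim\La^{-\kappa}$, such that for $\om\notin\B_\La$ every chain at frequency $\La$ satisfies $|\ell_i-\ell_0|\le\La^{7/10}$ for all $i$.

\subsection{The abstract theorem.}

\begin{theorem}\label{main}
If Hypotheses A1 and A2 hold, then so do the conclusions of Theorem \ref{thmKG}.
\end{theorem}

\section{Applications}\label{s3}

It suffices to check A2 for large $\La$. In this section $K=\La^\kappa$, and $X\lessapprox Y$ means $X\lesssim K^CY$ with an exponent $C$ independent of $\kappa$. Powers of $\log\La$ are absorbed in this notation. The number $\kappa$ is chosen small at the end of each proof.

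\subsection{Surfaces with an action map}

Let $d=2$, and let $B$ be a self-adjoint classical pseudodifferential operator of order one commuting with $A$. The labels are the distinct joint eigenvalues $a=(\la_a,\beta_a)$ of $(A^{1/2},B)$. We call $\ga_a=\beta_a/\la_a$ the \emph{slope} of $a$.

\begin{definition}\label{action}
Let $\Gamma$ be a compact interval containing the slopes, $S\subset\Gamma$ a finite set containing its endpoints, and $\delta(\ga)=\dist(\ga,S)$. A $C^2$ map $J:\Gamma\setminus S\to\R^2$ is an action map if
\begin{itemize}
\item[(i)] $|J|+|J'|+\delta|J''|\lesssim\log(2+1/\delta)$ and $|\det(J,J')|\gtrsim1$;
\item[(ii)] the unit disc around a label $a$ contains $\lesssim\log^2(2+\la_a)$ labels;
\item[(iii)] $\dist(\la_aJ(\ga_a),\Z^2)\lesssim\la_a^{-1/100}$ whenever $\delta(\ga_a)\ge\la_a^{-3/5}$.
\end{itemize}
\end{definition}

No condition is put on the curvature of $J$.

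\begin{proposition}\label{surf}
If there is an action map, Hypotheses A1 and A2 hold.
\end{proposition}

\begin{proof}
For $t\in\R^2$ let $V(t)$ be the conjugate of $V$ by $\exp i(t_1A^{1/2}+t_2B)$. The derivatives of $V(t)$ of order at most $s$ are conjugates of iterated commutators of $V$ with $A^{1/2}$ and $B$. These have order zero, and norm $\lesssim\|V\|_{C^r}$ for some $r$. Let $\hat\phi$ be smooth, equal to $1$ near $0$ and supported in the unit disc. By Taylor's formula, $V^K=\int V(t/K)\phi(t)\,dt$ satisfies A1.

We turn to A2, and consider only labels with $\La/8\le\la_a\le8\La$. There are $\lessapprox\La^2$ of them, and each has $\lessapprox1$ neighbours within distance $K$. Call $a$ \emph{regular} if $\delta(\ga_a)\ge\La^{-11/20}$, and \emph{exceptional} otherwise. There are $\lessapprox\La^{9/20}$ exceptional labels with $\la_a$ in a given unit interval. Put $h=\La^{-1/100}$, and write $X\approx Y$ for $|X-Y|\lessapprox h$.

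\smallskip
1) {\it The frequency curve.} Define $\nu(\ga)\in\R^2$ by $\nu\cdot J=1$ and $\nu\cdot J'=0$. Then $|\nu|\lessapprox1$ at regular slopes. Let $z_a\in\Z^2$ be the nearest point to $\la_aJ(\ga_a)$. If $b$ is regular and $|c-b|\le3K$, then (i), (iii) and Taylor's formula give
$$z_c-z_b\approx(\la_c-\la_b)J(\ga_b)+\la_c(\ga_c-\ga_b)J'(\ga_b).$$
Hence
\begin{equation}\label{step}
|z_c-z_b|\lessapprox1,\qquad\la_c-\la_b\approx\nu(\ga_b)\cdot(z_c-z_b),\qquad z_c=z_b\ \Rightarrow\ |c-b|\le1 .
\end{equation}
Cover the regular slopes by $\lessapprox h^{-1/2}$ intervals, an interval with centre $\ga_0$ having length at most $h^{1/2}\delta(\ga_0)$. On each of them
\begin{equation}\label{curve}
|\nu(\ga)-\nu(\ga_0)|\lessapprox h^{1/2},\qquad\nu(\ga)\cdot J(\ga_0)\approx1 .
\end{equation}
The second relation comes from expanding $J(\ga_0)$ at the point $\ga$.

\smallskip
2) {\it Excluded frequencies.} Below, $k,k'\in Q_K\setminus\{0\}$, and $e,e'\in\Z^2$ have size $\lessapprox1$. We remove $\om$ if one of the following occurs.
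\begin{itemize}
\item[(B1)] $|\om\cdot k|\le K^{-n-1}$.
\item[(B2)] $\om\cdot k\approx\nu(\ga_b)\cdot e$ and $\om\cdot k'\approx\nu(\ga_b)\cdot e'$, with $b$ regular and $k,k'$ linearly independent.
\item[(B3)] $\om\cdot k\approx\nu(\ga_b)\cdot e$ and $\nu(\ga_b)\cdot e'\approx0$, with $b$ regular and $e'\ne0$.
\item[(B4)] $\om\cdot k$ and $\om\cdot k'$ are within $16/\La$ of $\la_b-\la_a$ and $\la_c-\la_{b'}$ respectively. Here $k,k'$ are independent, $b,b'$ are exceptional, $|\la_b-\la_{b'}|\le1$, and $|a-b|,|c-b'|\le K$.
\end{itemize}
The images of Lebesgue measure on $\D$ under $\om\mapsto\om\cdot k$ and, for independent $k,k'$, under $\om\mapsto(\om\cdot k,\om\cdot k')$ have density at most one. So (B1) costs a measure $\lesssim K^{-1}$, and (B4) costs $\lessapprox\La\cdot\La^{9/10}\La^{-2}$. By \eqref{curve}, (B2) costs $\lessapprox h^{-1/2}h$.

For (B3), fix $e'$, a unit vector $e^*$ orthogonal to it, and one interval of the cover. If $\nu\cdot e'\approx0$, then $\nu\approx te^*$ with $|t|\lessapprox1$ and $t\,e^*\cdot J(\ga_0)\approx1$. This determines $t$, and hence $\nu$, up to an error $\lessapprox h$. So (B3) also costs $\lessapprox h^{1/2}$.

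\smallskip
3) {\it Chains are straight.} Call a step of a chain a \emph{move} if it changes $\ell$. Consider two successive moves, from $a$ to $b$ and from $b'$ to $c$, with increments $k$ and $k'$. They are joined by labels $b=b_0,\dots,b_j=b'$ sharing the same $\ell$. Suppose that $k,k'$ are independent. By (B4), after reversing the chain if necessary, $b$ is regular.

We claim that $z_{b_i}=z_b$ for all $i$. If this holds for $i-1$, then $|b_i-b|\le2K$ by \eqref{step}. Moreover $|\la_{b_i}-\la_b|\le16/\La$, so $\nu(\ga_b)\cdot(z_{b_i}-z_b)\approx0$. Since $\om\cdot k\approx\nu(\ga_b)\cdot(z_b-z_a)$ and (B3) is excluded, $z_{b_i}=z_b$. The claim gives $|c-b|\le3K$ and $\om\cdot k'\approx\nu(\ga_b)\cdot(z_c-z_b)$, which is the excluded case (B2).

Thus all moves are parallel: $\ell_i=\ell_0+w_ik$, with $w_i\in\Z$ and one $k\in Q_K\setminus\{0\}$.

\smallskip
4) {\it Straight chains are short.} Fix $k$ and let $\zeta=\om\cdot k$, so that $K^{-n-1}\le|\zeta|\lesssim K$. Divide this range into $\lessapprox\La$ intervals $Y$ of length $1/\La$. Let $U(Y)$ be the set of labels $a$ such that $|\la_b-\la_a-j\zeta|\le16/\La$ for some $\zeta\in Y$, some label $b$ with $|b-a|\le K$, and some integer $0<|j|\le K$. Then $\sum_Y\#U(Y)\lessapprox\La^2$. We remove the intervals with $\#U(Y)>\La^{1.01}$; their total length is $\lessapprox\La^{-0.01}$.

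Let $Y$ be a remaining interval and $W=\La^{7/10}/K$. For $\zeta\in Y$ let $T(\zeta)$ be the number of triples $(a,a',w)\in U(Y)^2\times\Z$ with
$$|w|\ge W/4,\qquad|\la_{a'}-\la_a-w\zeta|\le16/\La .$$
For given $a,a'$, only $\lessapprox1$ values of $w$ occur as $\zeta$ runs through $Y$. Therefore $\int_YT\,d\zeta\lessapprox\La^{1.02}/W$.

A chain of extent greater than $\La^{7/10}$ takes at least $W$ values $w_i$. For each value choose a label of the chain which is an endpoint of a move. These labels belong to $U(Y)$, and they are distinct by (B1). Hence $T(\zeta)\ge W^2/4$. By Markov's inequality, summed over $Y$ and $k$, this happens on a set of measure $\lessapprox\La^{2.02}W^{-3}\lessapprox\La^{-0.08}$.

In total we have removed a measure $\lesssim K^{-1}+K^C\La^{-1/200}$, which is $\lesssim K^{-1}$ for small $\kappa$.
\end{proof}

\subsection{Ellipsoids, Liouville tori and surfaces of revolution}

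We need a rough quantization rule which remains valid near the separatrix. Finer results for Liouville tori can be found in \cite{KMS}.

\begin{lemma}\label{WKB}
Let $F$ be simple, with period $P$, and let $c<\max F$ range in a bounded set. Put
$$I(c)=\int_0^P(F-c)_+^{1/2}\,dy,\qquad\delta=\dist(c,\{\min F,\max F\}).$$
For $\delta>0$ we have $1\lesssim-I'\lesssim\log(2+1/\delta)$ and $|I''|\lesssim1/\delta$. Suppose that $\la\geq2$ and that $X\ne0$ is a real solution of
$$X''+\la^2(F-c)X=0,\qquad X(y+P)=\pm X(y).$$
Then $X$ has $\la I(c)/\pi+O(\log\la)$ zeros per period. If $\delta\ge\la^{-2/3}$, then $\dist(\la I(c),\frac\pi2\Z)\lesssim\la^{-1/100}$.
\end{lemma}

\begin{proof}
The bounds on $I$ follow by using Morse coordinates at the two critical points. Let $q=F-c$, and assume $\la$ large. Where $q>0$, the Pr\"ufer angle defined by $\tan\phi=\la\sqrt q\,X/X'$ satisfies
$$\phi'=\la\sqrt q+\frac{q'}{4q}\sin2\phi .$$
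On $\{q\ge\la^{-2}\}$ the last term has integral $O(\log\la)$. Elsewhere $X$ has $O(1)$ zeros by Sturm's theorem. This gives the number of zeros.

We have $q'^2\lesssim|q|+\delta$ and $\meas\{0<q\le t\}\lesssim\sqrt t$. Consider an interval on which $q\gtrsim q_0$, where $0<q_0\le\delta$. One integration by parts bounds the integral of the last term over this interval by a constant times
\begin{equation}\label{pruf}
\sup\frac{|q'|}{\la q^{3/2}}+\frac1\la\int\big(q^{-3/2}+q'^2q^{-5/2}\big)\,dy\lesssim\frac{\sqrt\delta}{\la q_0^{3/2}} .
\end{equation}
If $c<\min F$, take $q_0=\delta$. Since $\phi$ increases by a multiple of $\pi$ over a period, $\la I\in\pi\Z+O(\la^{-1/3})$.

If $c>\min F$, there are two turning points, at which $|q'|$ is comparable to $\sqrt\delta$. At a turning point $y_0$ use the variable $z=\pm(\la^2|q'(y_0)|)^{1/3}(y-y_0)$, positive on the side where $q<0$. The equation becomes
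$$X_{zz}=\big(z+O(\la^{-2/9}z^2)\big)X\qquad\text{for }|z|\le z_0:=\la^{1/100}.$$
By variation of constants, the coefficients of $X$ in the Airy basis have relative variation $O(\la^{-2/9}z_0^3)$ on $[-z_0,0]$. Between the two points $z=-z_0$ the Pr\"ufer amplitude varies by a factor at most $\exp\int|q'/q|\le\la^C$. So the Cauchy data at the two turning points are comparable up to a power of $\la$. Normalize those at $z=0$ to have size one. Since $X^2$ is convex where $q<0$, we get $|X(z_0)|\le\la^C$.

Let $X_1,X_2$ be the solutions with $X_1(0)=1$, $X_1(z_0)=0$ and $X_2(0)=0$, $X_2'(0)=1$. Then $0\le X_1\le1$ on $[0,z_0]$, $|X_1'(z_0)|\le1$ and $X_2(z_0)\gtrsim e^{z_0}$. Hence $X=X(0)X_1+O(\la^Ce^{-z_0})X_2$. Integrating the derivative of the Wronskian of $X_1$ and $\mathrm{Ai}$ over $[0,z_0]$, we see that this Wronskian is $O(\la^{-2/9})$ at $0$. So at $z=-z_0$ the Airy coefficients of $X$ are those of a multiple of $\mathrm{Ai}$, up to $O(\la^{-1/6})$.

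By the asymptotics of $\mathrm{Ai}$, at this point
$$\phi=\pm\Big(\la\Big|\int_{y_0}^y\sqrt q\,\Big|+\frac\pi4\Big)+O(z_0^{-3/2})\mod\pi,$$
with opposite signs at the two turning points. In between, \eqref{pruf} applies with $q_0=z_0\delta(\la\delta)^{-2/3}$ and gives $O(z_0^{-3/2})$. Thus $\la I+\pi/2\in\pi\Z+O(z_0^{-3/2})$.
\end{proof}

\begin{lemma}
The surfaces (a), (b) and (c) have an action map.
\end{lemma}

\begin{proof}
{\it Triaxial ellipsoids and Liouville tori.} Let $M=\{\sum x_i^2/c_i=1\}$ with $0<c_1<c_2<c_3$. The elliptic coordinates $t_1\in[c_1,c_2]$ and $t_2\in[c_2,c_3]$ are the eigenvalues of $\diag(c_i)-x\otimes x$ on the tangent plane, and the coordinate lines are its eigendirections. Define $y_j$ by $dy_j^2=t_j\,dt_j^2/(4\prod_i|c_i-t_j|)$. Then $t_j(y_j)$ is simple, of some period $P_j$. The torus $\prod_j\R/2P_j\Z$ maps smoothly onto $M$, as a double cover branched at the umbilics, and the metric is $(t_2-t_1)(dy_1^2+dy_2^2)$.

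On the ellipsoid, as on a Liouville torus, consider
$$\mathcal P=-\frac{t_2\,\p_{y_1}^2+t_1\,\p_{y_2}^2}{t_2-t_1}=-\operatorname{div}(\mathcal K\nabla),\qquad\mathcal K\p_{y_1}=t_2\p_{y_1},\quad\mathcal K\p_{y_2}=t_1\p_{y_2}.$$
The tensor $\mathcal K$ is smooth at the umbilics, since it is the trace of $\diag(c_i)-x\otimes x$ minus that matrix. The symmetric operator $\mathcal P$ commutes with $\Delta$ (see \cite{MT}). Let $B=A^{1/2}\mathcal P(-\Delta)^{-1}$ on functions of mean zero. Give the constants any slope in $\Gamma=[\min t_1,\max t_2]$.

If $\Phi\in E_a$ and $\mu=\la_a^2-m>0$, then $-\Delta\Phi=\mu\Phi$ and $\mathcal P\Phi=\mu\ga_a\Phi$. Equivalently,
\begin{equation}\label{sep}
\p_{y_1}^2\Phi+\mu(\ga_a-t_1)\Phi=0,\qquad\p_{y_2}^2\Phi+\mu(t_2-\ga_a)\Phi=0 .
\end{equation}
Each of these equations therefore has a nonzero real solution with $X(y+P_j)=\pm X(y)$. In particular $\ga_a$ is interior to $\Gamma$. Let $S$ be the set of critical values of $t_1$ and $t_2$, and put
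$$J(\ga)=\frac2\pi\Big(\int_0^{P_1}(\ga-t_1)_+^{1/2}dy_1,\ \int_0^{P_2}(t_2-\ga)_+^{1/2}dy_2\Big).$$
We have $\sqrt\mu=\la_a+O(1/\la_a)$ and $J_1'J_2-J_1J_2'\gtrsim J_1+J_2\gtrsim1$. So Lemma \ref{WKB} gives (i) and (iii).

For (ii), subtract a constant from $t_1,t_2,\ga_a$ so that $t_1\le0\le t_2$. By \eqref{sep}, $\mu\ga_a$ is an eigenvalue of $-\p^2+\mu t_1$ on $\R/2P_1\Z$, say the $j_1$-th, and $-\mu\ga_a$ is the $j_2$-th eigenvalue of $-\p^2-\mu t_2$ on $\R/2P_2\Z$. The sum of these two eigenvalues is strictly decreasing in $\mu$, so $(j_1,j_2)$ determines $a$. Counting zeros gives $(j_1,j_2)=\la_aJ(\ga_a)+O(\log\la_a)$. By (i), the right hand side varies by $O(\log\la_a)$ on a unit disc. This proves (ii).

\smallskip
{\it Tori of revolution.} Take $B=-i\p_\vartheta$. The separated equation is $X''+(\mu g^2-\beta^2)X=0$, with $\beta\in\Z$. Put
$$S=\{\pm\min g,\pm\max g\},\qquad J(\ga)=\Big(\ga,\ \frac2\pi\int(g^2-\ga^2)_+^{1/2}dy\Big).$$
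Here $|\det(J,J')|=\frac2\pi\int_{g>|\ga|}g^2(g^2-\ga^2)^{-1/2}dy\gtrsim1$. The other properties follow from Lemma \ref{WKB} as above, since $\beta/\sqrt\mu=\ga_a+O(\la_a^{-2})$.

\smallskip
{\it Spheres of revolution,} which include the ellipsoids with two equal axes. Take again $B=-i\p_\vartheta$. We use the theorem of Colin de Verdi\`ere \cite[\S6]{CdV}, see also \cite{Bl}. For a surface of type (b), the joint eigenvalues of $(-\Delta,B)$ are
$$\big(H(j+\tfrac12,l)^2+O(1),\ l\big),\qquad j,l\in\Z,\quad|l|\le j .$$
The function $H(I_1,I_2)$ expresses the length of a covector in the action variables. It is positive, homogeneous of degree one and smooth on the closed cone $|I_2|\le I_1$ minus the origin, and the radial frequency $\p_1H$ is positive there. So $I\mapsto(H(I),I_2)$ is a homogeneous diffeomorphism onto its image. Writing its inverse as $(\la,\beta)\mapsto\frac12\la J(\beta/\la)$ defines a smooth map $J$ satisfying (i)--(iii).
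\end{proof}

\subsection{Homogeneous spaces}

We use the following facts of highest weight theory (see \cite[\S2]{BP}). The space $L^2(G/G_0)$ is the sum of its isotypic components $E_a$, where $a$ runs through a set of dominant weights in a Euclidean lattice of rank $q$. On $E_a$ we have $-\Delta=|a+a_*|^2-|a_*|^2$, with $a_*$ the half sum of the positive roots. A product of elements of $E_a$ and $E_b$ lies in $\bigoplus_{|c-a|\le|b|}E_c$. We label $E_a$ by $(\la_a,a)$, and note that $|\la_a-\la_c|\lesssim|a-c|$.

\begin{proposition}
Hypotheses A1 and A2 hold in case (d).
\end{proposition}

\begin{proof}
For A1, take for $V^K$ the multiplication by $\sum_{|b|\le K/C}\Pi_bV$, and use the Sobolev embedding.

The proof of A2 is a version of the separation argument of \cite{Bo,BB}. We impose two conditions on $\om$. The first is $|\om\cdot k|\ge K^{-1}|k|^{-n}$ for all $k\ne0$. For the second, take independent lattice vectors $e_1,\dots,e_j$ of length at most $K$, and $k_1,\dots,k_j\in Q_K$. Let $v$ be the vector in the span of the $e_i$ with $v\cdot e_i=\om\cdot k_i$. We require $|1-|v|^2|\ge K^{-C_*}$. Since $|v|^2$ is a quadratic form in $\om$, integration along rays shows that each such requirement removes a measure $O(K^{-C_*})$. For $C_*=C_*(n,q)$ large, the total measure removed is $O(K^{-1})$.

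After erasing loops we may assume that the points of a chain are distinct. We prove by induction on $j\le q$ that a chain whose weight increments span a space of dimension at most $j$ has fewer than $L_j=K^{C_j}$ steps, with $C_j$ independent of $\kappa$. For small $\kappa$ this gives A2.

Suppose that such a chain has $L=\lceil L_j\rceil$ steps. By the induction hypothesis its increments span a space $F$ of dimension exactly $j$. Put $\xi_i=\theta+\om\cdot\ell_i$ and $v_0=(a_0+a_*)/\xi_0$. Since $\xi_i^2-|a_i+a_*|^2=O(1)$, we have $|v_0|=1+O(\La^{-2})$, and every step $(k,e)$ satisfies
$$\om\cdot k=v_0\cdot e+O(L^2K^2/\La).$$
If $j=0$, the first condition on $\om$ forces $k=0$, which is impossible.

If $j\ge1$, choose steps $(k_i,e_i)$ such that the $e_i$ form a basis of $F$, and define $v$ as above. For any step there is an integer relation $m_0e=\sum m_ie_i$, with $m_0\ne0$ and coefficients $\lessapprox1$. Then $|\om\cdot(m_0k-\sum m_ik_i)|\lessapprox L^2/\La$. For small $\kappa$ the integer vector in parentheses must vanish. Hence $\om\cdot k=v\cdot e$ for every step. Furthermore $v$ is within $\lessapprox L^2/\La$ of the projection of $v_0$ on $F$. The second condition therefore gives $|v|^2\le1-K^{-C_*}$.

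The quadratic polynomial
$$\Psi(a)=|a+a_*|^2-(\xi_0+v\cdot(a-a_0))^2,\qquad a\in a_0+F,$$
thus has Hessian between $K^{-C_*}$ and $2$, and $\Psi(a_i)=O(1)$. Any $\lceil L_{j-1}\rceil$ consecutive increments span $F$, so Taylor's formula gives $|\nabla\Psi(a_i)|\lessapprox L_{j-1}^2$. All the $a_i$ therefore lie in a ball of radius $\lessapprox L_{j-1}^2$. They are distinct, because $a_i$ determines $\xi_i$ and hence $\ell_i$. So $L\lessapprox L_{j-1}^{2q}$, a contradiction if $C_j$ is large enough.
\end{proof}

Theorem \ref{thmKG} is now reduced to Theorem \ref{main}.

\section{The linearized operator}\label{s4}

\subsection{Choice of parameters}

Let $\tau=20(n+d+2)$, and fix an integer $s\ge10\tau/\kappa$. The number $N_0$ is assumed large in terms of all fixed quantities. For $p\ge0$ put
$$N_{p+1}=N_p^{6/5},\qquad\eta_p=N_p^{-\tau},\qquad D_p=N_p^{3/4}.$$
Let $R_0=\rho_0=0$, and $R_p=D_p$, $\rho_p=N_p^{4/5}$ for $p\ge1$. Note that $R_{p+1}=N_p^{9/10}$ and $\rho_{p+1}=N_p^{24/25}$ are much smaller than $N_p$. From now on $\om$ belongs to
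$$\G_{-1}=\D\setminus\bigcup\{\B_\La:\ \La\ge N_0/4\text{ a power of }2\}.$$

We call the elements of $\Z^n$ \emph{sites} and those of $\Z^n\times\E$ \emph{points}. The distance between points is $\max(|\ell-\ell'|,|a-a'|)$. For a set $X$ of sites or points, $1_X$ is the corresponding projection in $\ell^2=\ell^2(\Z^n;\Hc)$, and $\|\psi\|_X=\|1_X\psi\|$.

A real potential $V=\sum_kV_k(x)e^{ik\cdot\varphi}$ acts on $\ell^2$ by convolution. We call it \emph{admissible} if $\|V\|_{C^r}\le N_0^{-s-1}$. By A1 we can fix $r$ so large that admissible potentials satisfy, for $K\geq1$,
\begin{equation}\label{loc}
\begin{gathered}
\sum_k\|V_k\|_\infty\le N_0^{-s},\qquad\sum_{|k|>K}\|V_k\|_\infty\le K^{-s},\\
\|1_XV1_Y\|\le K^{-s}\quad\text{if }\dist(X,Y)>K .
\end{gathered}
\end{equation}
For an admissible $V$ and $\theta\in\R$ define
$$(L(\theta)\psi)(\ell)=(A-\xi_\ell^2)\psi(\ell)+\sum_kV_k\psi(\ell-k),\qquad\xi_\ell=\theta+\om\cdot\ell .$$
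For $\psi\in\ell^2$ this makes sense in $H^{-2}(M)$ at each site. Translation by $k$ conjugates $L(\theta)$ to $L(\theta+\om\cdot k)$. Put
\begin{gather*}
d_p(\theta)=\inf\{\|L(\theta)\psi\|:\ \|\psi\|=1,\ \operatorname{supp}\psi\subset Q_{R_p}\},\\
\Sigma_p=\{|\theta|\le N_p:\ d_p(\theta)<\eta_p\},\qquad\Theta_p=[-N_p,N_p]\setminus\Sigma_p .
\end{gather*}

\begin{definition}
The pair $(\om,V)$ satisfies $M_p(c)$ if, whenever $\rho_p<|k|\le N_p$,
\begin{itemize}
\item[(i)] $d_p(\om\cdot k)\ge c\eta_p$ if $|\om\cdot k|<2N_p$;
\item[(ii)] $\max(d_p(\theta),d_p(\theta+\om\cdot k))\ge c\eta_p$ if $|\theta|,|\theta+\om\cdot k|<2N_p$.
\end{itemize}
We write $M_p$ for $M_p(2)$.
\end{definition}

\subsection{Cut-off estimates}

Let $\p_KX$ be the set of points within distance $K$ both of $X$ and of its complement. By \eqref{loc},
\begin{equation}\label{cut}
\|[L(\theta),1_X]\psi\|\le\|\psi\|_{\p_KX}+2K^{-s}\|\psi\| .
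\end{equation}
A point $(\ell,a)$ is \emph{singular} if $|\la_a^2-\xi_\ell^2|<1$.

\begin{lemma}\label{layer}
(i) Let $K$ be large in terms of $s$, and let $X'$ be the $K$-neighbourhood of $X$. If $\psi$ vanishes at the singular points of $X'$, then
$$\|\psi\|_X\le2\|L(\theta)\psi\|_{X'}+3K^{-s/2}\|\psi\| .$$
(ii) Let $N\ge N_0$. Let $z$ be supported where $|\xi_\ell|\le3N$, and $g$ where $\la_a\le4N$. Then $z'=1_{\{\la_a\le8N\}}z$ satisfies
$$\|z-z'\|+\|L(\theta)z'-g\|\lesssim\|L(\theta)z-g\|+N^{-s/2}\|z\| .$$
\end{lemma}

\begin{proof}
Let $X_j$ be the $j\sqrt K$-neighbourhood of $X$. For $j\le\sqrt K$, \eqref{loc} gives
$$\|\psi\|_{X_j}\le\|L(\theta)\psi\|_{X'}+\tfrac12\|\psi\|_{X_{j+1}}+K^{-s/2}\|\psi\| .$$
Iterating yields (i). For (ii), apply (i) to $z$ with $X=\{\la_a\geq7N\}$ and $K=N$. Then use \eqref{cut} for the set $\{\la_a\le8N\}$.
\end{proof}

\subsection{Non resonant frequencies}

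\begin{proposition}\label{reg}
Assume $M_0,\dots,M_{p-1}$.
\begin{itemize}
\item[(i)] If $\xi_\ell\in\Theta_p$, then for all $\psi\in\ell^2$
\begin{equation}\label{apriori}
\|\psi(\ell)\|\le\eta_p^{-1}\|L(\theta)\psi\|_{\ell+Q_{R_p}}+N_p^{-n-5}\|\psi\| .
\end{equation}
\item[(ii)] If $\xi_{\ell'}\in\Theta_p$ and $(L(\theta)\psi)(\ell')=0$ for all $\ell'\in\ell+Q_{3sD_p}$, then $\|\psi(\ell)\|\le N_p^{-s/2}\|\psi\|$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $L=L(\theta)$. First, (i) implies (ii). Indeed, \eqref{apriori} applied to $1_{\ell+Q_{2D_p}}\psi$ gives
$$\|\psi(\ell)\|\le\eta_p^{-1}D_p^{-s}\|\psi\|+N_p^{-5}\max_{\ell'\in\ell+Q_{2D_p}}\|\psi(\ell')\|,$$
and we iterate this $s$ times.

To prove (i) we may take $\ell=0$, so that $\theta\in\Theta_p$. It suffices to show that
\begin{equation}\label{hom}
\|\psi\|=1,\quad L\psi=0\text{ on }Q_{R_p}\quad\Longrightarrow\quad\|\psi(0)\|\le N_p^{-n-5}.
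\end{equation}
Indeed, on sequences supported in $Q_{R_p}$ the operator $L$ is closed and bounded below by $\eta_p$, so its range is closed. Decompose a unit vector $g$ supported at the site $0$ as $Lz+e$, with $e$ orthogonal to this range. Then $\|z\|\le\eta_p^{-1}$, and $Le=0$ on $Q_{R_p}$. As $\|e\|^2=\lan g,e\ran$, \eqref{hom} gives $\|e\|\le N_p^{-n-5}$. Now $\lan\psi,g\ran=\lan L\psi,z\ran+\lan\psi,e\ran$ gives \eqref{apriori}.

Let $\psi$ be as in \eqref{hom}. If a set of points $X$ contains $\{0\}\times\E$ and is contained in $Q_{R_p}\times\E$, then
\begin{equation}\label{cutX}
\|\psi(0)\|\le\|1_X\psi\|\le\eta_p^{-1}\|[L,1_X]\psi\| .
\end{equation}
For $p=0$ take $X=\{0\}\times\E$ and use \eqref{loc}. For $p\ge1$ we argue by induction, with $N=N_{p-1}$ and $R=R_p$. It is enough to find $X$ with $\|[L,1_X]\psi\|\lesssim N^{-5\tau}$.

\smallskip
{\it The case $|\theta|\le N/2$.} We have $|\xi_\ell|\le N$ on $Q_R$. By $M_{p-1}$, the sites of $Q_R$ with $\xi_\ell\in\Sigma_{p-1}$ form a set of diameter at most $\rho_{p-1}$. So for $R'=R/3$ or for $R'=2R/3$, the shell $\big||\ell|-R'\big|\le R/10$ contains none of them. By (ii) at scale $p-1$, $\|\psi(\ell)\|\le N^{-s/2}$ when $\big||\ell|-R'\big|\le R/20$. We take $X=Q_{R'}\times\E$ and apply \eqref{cut} with $K=R/20$.

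\smallskip
{\it The case $|\theta|>N/2$.} Let $\La$ be the power of $2$ with $\La\le|\theta|<2\La$, and let $K=\La^\kappa$. On $Q_R$ the numbers $\xi_\ell$ have the sign of $\theta$, and $\La/2\le|\xi_\ell|\le3\La$. So singular points over $Q_R$ satisfy $\big||\xi_\ell|-\la_a\big|\le2/\La$.

Let $X_0$ consist of $\{0\}\times\E$ and of all the singular points over $Q_R$ that can be reached from it through such points, by steps of length at most $K$. By A2, applied to $-\theta$ and $-\ell$ if $\theta<0$, we have $|\ell|\le K+\La^{7/10}$ on $X_0$. Since $\La\le N_p$, the $K$-neighbourhood of $X_0$ lies over $Q_R$. It contains no singular point outside $X_0$.

Let $X$ be the $K/2$-neighbourhood of $X_0$. The $K/5$-neighbourhood of $\p_{K/5}X$ contains no singular point, and $L\psi$ vanishes on it. Lemma \ref{layer}(i) and \eqref{cut} give $\|[L,1_X]\psi\|\lesssim K^{-s/2}\lesssim N^{-5\tau}$.
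\end{proof}

\subsection{The signature of a quasi-mode}

Put $c_0=\sqrt m/2$.

\begin{lemma}\label{sign}
Assume $M_0,\dots,M_{p-1}$. Let $\theta\in\R$, and let $X\subset\Z^n$ have diameter at most $4\rho_p$. There is a sign $\sg=\pm1$ such that every unit vector $\psi\in\ell^2$ with $\|L(\theta)\psi\|\le N_p\eta_p$ satisfies
$$\sum_{\ell\in X,\ \sg\xi_\ell<c_0}(1+|\xi_\ell|)\|\psi(\ell)\|^2\le N_0^{-1}.$$
\end{lemma}

\begin{proof}
We define sets $X=X_p\supset X_{p-1}\supset\cdots$, independent of $\psi$, with $\operatorname{diam}X_i\le4\rho_i$. Suppose $X_{i+1}$ is defined, with $i\geq0$. If it contains a site with $|\xi_\ell|>N_i$, we stop. All the $\xi_\ell$ on $X_{i+1}$ then have one sign $\sg$ and modulus at least $c_0$.

Otherwise let $X_i=\{\ell\in X_{i+1}:\xi_\ell\in\Sigma_i\}$. By $M_i$ its diameter is at most $\rho_i$. On $X_{i+1}\setminus X_i$, \eqref{apriori} gives
$$\|\psi(\ell)\|\le N_p\eta_p/\eta_i+N_i^{-n-5}\le2N_i^{-n-5},$$
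so this set contributes $O(N_i^{-9})$ to the sum.

If we never stop, $X_0$ has at most one site. If it has one with $|\xi_\ell|\ge c_0$, take $\sg=\sgn\xi_\ell$. Otherwise either sign will do, because $|\xi_\ell|<c_0$ implies $A-\xi_\ell^2\ge3m/4$ and hence $\|\psi(\ell)\|\lesssim N_0^{1-\tau}$.
\end{proof}

\subsection{Measure estimate}

\begin{proposition}\label{measure}
Let $\Oc\subset\G_{-1}$ be a Borel set. Let $V(\om)$, $\om\in\Oc$, be a continuous family of admissible potentials satisfying $M_0,\dots,M_{p-1}$. Assume that for each $\om\in\Oc$ there is a linear map $V'(\om)$ from $\R^n$ to the bounded real functions, of norm at most $N_p^{1/2}$, such that
\begin{equation}\label{taylor}
\|V(\om')-V(\om)-V'(\om)(\om'-\om)\|_\infty\le N_p|\om'-\om|^2+\eta_p
\end{equation}
for $\om'\in\Oc$ with $|\om'-\om|\le1/N_p$. Then $M_p(3)$ fails on a relatively open subset of $\Oc$ of measure at most $1/N_p$.
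\end{proposition}

\begin{proof}
Openness follows from the continuity of $d_p$. We drop the index $p$ from $N,\eta,R$. If $p=0$, then $d_0(\theta)<3\eta$ forces $|\theta|=\la_a+O(\eta)$ for some $a$. The measure is then $\lesssim N^{n+2d}\eta$.

Let $p\ge1$ and fix $k$, say with $|k_1|=|k|>\rho_p$. Freeze $\om_2,\dots,\om_n$, and divide the range of $\om_1$ into intervals of length $\eta^{1/2}/N$. Consider an interval meeting $\Oc$, and write $\om=\bar\om+(t,0,\dots,0)$ with $\bar\om\in\Oc$ in it. By \eqref{taylor}, $V(\om)=\bar V+tW+O(\eta)$, where $\|W\|_\infty\le N^{1/2}$. Let $\mathcal N\lesssim N^{n+d}$ be the dimension of the space $\mathcal F$ of sequences supported in $Q_R\times\{\la_a\le8N\}$.

We claim that an $\eta^{3/4}$-separated set of values of $t$ at which (ii) of $M_p(3)$ fails has at most $16\mathcal N^2$ elements. Suppose there are $16\mathcal N^2+1$ such values $t_i$, with corresponding $\om^i$ and $\theta_i$. Put $\xi^i_\ell=\theta_i+\om^i\cdot\ell$. By Lemma \ref{layer}(ii) there are unit vectors $\psi_i\in\mathcal F$ with
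$$\big(A+\bar V+t_iW-(\xi^i)^2\big)\psi_i=O(\eta).$$
Pair this with $\psi_j$, pair $\psi_i$ with the equation for $\psi_j$, and subtract. We get
\begin{equation}\label{rel1}
(\theta_i-\theta_j)\alpha_{ij}+(t_i-t_j)\beta_{ij}=O(\eta),
\end{equation}
where
$$\alpha_{ij}=\lan(\xi^i+\xi^j)\psi_i,\psi_j\ran,\qquad\beta_{ij}=\lan((\xi^i+\xi^j)\ell_1-W)\psi_i,\psi_j\ran .$$
The matrices $\alpha$ and $\beta$ have ranks at most $2\mathcal N$ and $3\mathcal N$, and $|\alpha_{ij}|\lesssim N$. The quasi-modes at $\theta_i+\om^i\cdot k$ give, in the same way, matrices $\alpha',\beta'$ with
\begin{equation}\label{rel2}
\big(\theta_i-\theta_j+(t_i-t_j)k_1\big)\alpha'_{ij}+(t_i-t_j)\beta'_{ij}=O(\eta).
\end{equation}
Eliminating $\theta_i-\theta_j$ between \eqref{rel1} and \eqref{rel2}, we find $(t_i-t_j)\Xi_{ij}=O(N\eta)$, where
$$\Xi_{ij}=k_1\alpha_{ij}\alpha'_{ij}+\alpha_{ij}\beta'_{ij}-\beta_{ij}\alpha'_{ij}.$$
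The rank of an entrywise product is at most the product of the ranks. So $\Xi$ has rank at most $16\mathcal N^2$. Its off-diagonal entries are $O(N\eta^{1/4})$.

On the diagonal, Lemma \ref{sign} gives
$$|\alpha_{ii}|\ge\lan|\xi^i|\psi_i,\psi_i\ran\ge c_0/2,\qquad\text{hence}\qquad|\beta_{ii}|\le3R|\alpha_{ii}|,$$
and likewise for $\alpha',\beta'$. Therefore $|\Xi_{ii}|\ge(\rho_p-6R)c_0^2/4\ge1$. Since $\mathcal N^2N\eta^{1/4}$ is small, $\Xi$ is diagonally dominant and so invertible. This contradicts the bound on its rank, and proves the claim.

The same bound holds for (i) of $M_p(3)$: use \eqref{rel2} alone, with $\theta_i=0$, and the matrix $k_1\alpha'+\beta'$. Summing over the intervals and over $k$, we obtain a measure
$$\lesssim N^n\cdot N\eta^{-1/2}\cdot\mathcal N^2\eta^{3/4}\lesssim N^{3n+2d+1-\tau/4},$$
which is less than $1/N$.
\end{proof}

\subsection{An approximate inverse}

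Let $\Vc(Z)$ be the space of real functions on $\T^n\times M$ with spectrum in $|\ell|\le2Z$, $\la_a\le16nZ$. On functions, $L(0)=(\om\cdot\p_\varphi)^2+A+V$.

\begin{proposition}\label{inverse}
Let $Z\ge N_0$, let $p$ be the least index with $N_p\ge8nZ$, and assume $M_0,\dots,M_p$. Then $\|L(0)h\|\ge Z^{-2\tau}\|h\|$ for $h\in\Vc(Z)$. Moreover, every real $g$ with spectrum in $|\ell|\le Z$, $\la_a\le Z$ is within distance $Z^{-3}\|g\|$ of $L(0)\Vc(Z)$.
\end{proposition}

\begin{proof}
We show by induction on $i\le p$ that $\om\cdot\ell\in\Theta_i$ for $|\ell|\le N_i/(2n)$. Summing \eqref{apriori} over these sites then gives
\begin{equation}\label{lower}
\|L(0)\psi\|\ge N_i^{-\tau-n}\|\psi\|\qquad\text{if }\operatorname{supp}\psi\subset Q_{N_i/(2n)} .
\end{equation}
For $|\ell|>\rho_i$ the assertion is part of $M_i$. For $i=0$ and $\ell=0$ it follows from $m>0$. For $i\ge1$ and $|\ell|\le\rho_i$ it follows from \eqref{lower} at scale $i-1$, since $N_{i-1}^{-\tau-n}\ge\eta_i$. As $N_p\le(8nZ)^{6/5}$, \eqref{lower} gives the first statement.

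Let $Y$ be the image under $L(0)$ of the sequences supported in $Q_{2Z}$. It is closed by \eqref{lower}. A unit vector orthogonal to $Y$ solves $L(0)\psi=0$ on $Q_{2Z}$. By Proposition \ref{reg}(ii), it has norm at most $Z^{-s/2}$ at each site of $Q_Z$. So the projection $L(0)z$ of $g$ on $Y$ satisfies
$$\|L(0)z-g\|\le Z^{n-s/2}\|g\|,\qquad\|z\|\le Z^{2\tau}\|g\| .$$
Apply Lemma \ref{layer}(ii) with $N=2nZ$, and take the real part.
\end{proof}

\section{The linearized flow}\label{s5}

\begin{proposition}\label{stable}
Let $\om\in\G_{-1}$, and let $V$ be admissible and satisfy $M_p$ for every $p$. Then every solution of $v_{tt}+Av+V(\om t)v=0$ satisfies $\|v\|_t\le2\|v\|_{t'}$ for all $t,t'$.
\end{proposition}

\subsection{The sign of a resonance}

For $\theta\in\Sigma_p$, let $\sg_p(\theta)$ be the sign given by Lemma \ref{sign} for $X=Q_{2\rho_p}$. By a \emph{quasi-mode of $\theta$} we mean a unit vector supported in $Q_{R_p}$ with $\|L(\theta)\psi\|<\eta_p$. It has all but $N_0^{-1}$ of its squared norm on the sites where $\sg_p(\theta)\xi_\ell\ge c_0$. In particular the sign is uniquely determined.

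\begin{lemma}\label{coherent}
\begin{itemize}
\item[(i)] If $\theta\in\Sigma_p$ and $|\theta|>2nR_p$, then $\sg_p(\theta)=\sgn\theta$.
\item[(ii)] If $\theta,\theta'\in\Sigma_p$ and $|\theta'-\theta-\om\cdot k|\le\eta_p/N_p^2$ with $|k|\le N_p$, then $\sg_p(\theta)=\sg_p(\theta')$.
\item[(iii)] If $\theta\in\Sigma_p\cap\Sigma_{p+1}$, then $\sg_p(\theta)=\sg_{p+1}(\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) All the $\xi_\ell$ on $Q_{R_p}$ have the sign of $\theta$.

(ii) We have $d_p(\theta+\om\cdot k)<2\eta_p$, so $|k|\le\rho_p$ by $M_p$. The translate by $k$ of a quasi-mode of $\theta'$ is thus supported in $Q_{2\rho_p}$, and it satisfies $\|L(\theta)\psi\|<2\eta_p$. Most of its mass lies where $\sg_p(\theta')\xi_\ell>0$. By Lemma \ref{sign}, most of it also lies where $\sg_p(\theta)\xi_\ell>0$.

(iii) If $|\theta|>N_p/2$, use (i). Otherwise let $\psi$ be a quasi-mode of $\theta$ at scale $p+1$. By $M_p$ and \eqref{apriori}, $\|\psi(\ell)\|\le2N_p^{-n-5}$ for $|\ell|>\rho_p$. So most of its mass lies in $Q_{\rho_p}$. By Lemma \ref{sign} at scale $p$, most of it lies where $\sg_p(\theta)\xi_\ell>0$.
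\end{proof}

Let $\Sigma_p^\pm=\{\theta\in\Sigma_p:\sg_p(\theta)=\pm1\}$. Put $\Omega_0^\pm=\{\pm\theta\ge c_0\}$, which contains $\Sigma_0^\pm$, and
$$\Omega_p^\pm=\{\pm\theta\ge N_p/4\}\cup\big(\Sigma_p^\pm+\om\cdot Q_{2\rho_p}\big),\qquad p\ge1 .$$
By Lemma \ref{coherent}(i) and (ii), $\dist(\Omega_p^+,\Omega_p^-)\ge\eta_p/N_p^2$. Choose a function $S_p:\R\to[-1,1]$ equal to $\pm1$ on $\Omega_p^\pm$, with Lipschitz constant at most $2N_p^{\tau+2}$. Then $G_p(\theta)=\theta S_p(\theta)$ has Lipschitz constant $\lesssim N_p^{\tau+3}$.

\subsection{Concentration on the resonances}

Fix a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and put $T_p=N_p^{2\tau}$. Given a solution $v$, a time $t_0$ and $T\ge1$, set
$$w_j(t)=\chi^{(j)}\Big(\frac{t-t_0}T\Big)v(t),\qquad\hat w_j(\theta)=\int e^{-i\theta t}w_j(t)\,dt .$$
The equation for $v$ gives
\begin{equation}\label{window}
(A-\theta^2)\hat w_j(\theta)+\sum_kV_k\hat w_j(\theta-\om\cdot k)=\frac{2i\theta}T\hat w_{j+1}(\theta)-\frac1{T^2}\hat w_{j+2}(\theta).
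\end{equation}
For any compactly supported $w$, the Plancherel and Cauchy--Schwarz inequalities give
\begin{equation}\label{half}
\int(1+|\theta|)\|\hat w(\theta)\|^2d\theta\lesssim\int\|w\|_t^2\,dt .
\end{equation}

\begin{lemma}\label{conc}
Let $T\ge T_p$, and assume $\|v\|_t\le1$ for $|t-t_0|\le T$. Then $\|\hat w_0\|_{L^2(\Theta_p)}\lesssim N_p^{-5}\sqrt T$. If $p\ge1$ and
$$Y_p=[-N_p/2,N_p/2]\setminus(\Sigma_p+\om\cdot Q_{\rho_p}),$$
then $\|\hat w_0\|_{L^2(Y_p)}\lesssim N_p^{-s/2}\sqrt T$.
\end{lemma}

\begin{proof}
Let $X\subset\Theta_p$ be measurable, and let $X'=X+\om\cdot Q_{2D_p}$. For $\theta\in X$, apply \eqref{apriori} at the site $0$ to the sequence $\hat w_j(\theta+\om\cdot\ell)$ restricted to $Q_{2D_p}$. Use \eqref{window} and \eqref{loc}, and take the norm in $L^2(X)$. This gives
$$\|\hat w_j\|_{L^2(X)}\le N_p^{-5}\sum_{i=0}^2\|\hat w_{j+i}\|_{L^2(X')}+N_p^{-s/2}\|\hat w_j\|_{L^2(\R)} .$$
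Since $\|\hat w_j\|_{L^2(\R)}\le C_j\sqrt T$, the first bound follows. For the second, note that $Y_p+\om\cdot Q_{2sD_p}\subset\Theta_p$, so the inequality can be iterated $s$ times.
\end{proof}

\subsection{Almost conserved forms}

With $T=T_p$ in the definition of the $w_j$, put
$$H_p(t_0)=\frac1{\pi T_p}\int S_p(\theta)\Big(\theta\|\hat w_0\|^2-\frac1{T_p}\im\lan\hat w_1,\hat w_0\ran\Big)d\theta .$$
When $\|v\|_t\leq1$ on the window, the second term contributes $O(1/T_p)$.

\begin{lemma}\label{forms}
Assume $\|v\|_t\le1$ for $|t-t_0|\le T_p$. Then
\begin{itemize}
\item[(i)] $H_0(t_0)=\|v\|_{t_0}^2+O(N_0^{-1})$ if $p=0$;
\item[(ii)] $|H_p'(t_0)|\lesssim N_p^{-s/2}$.
\end{itemize}
If $\|v\|_t\le1$ for $|t-t_0|\le2T_{p+1}$, then
\begin{itemize}
\item[(iii)] $|H_{p+1}(t_0)-H_p(t_0)|\lesssim N_p^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may take $t_0=0$. By Duhamel's formula and \eqref{half}, replacing $v$ by the free solution with the same data costs $O(T_0N_0^{-s})$. On an eigenspace, a free solution is $e^{i\la t}v_++e^{-i\la t}v_-$ with $\la\ge2c_0$. Its squared norm is $2\la(\|v_+\|^2+\|v_-\|^2)$, and
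$$\hat w_0=T_0\hat\chi(T_0(\theta-\la))v_++T_0\hat\chi(T_0(\theta+\la))v_- .$$
As $G_0(\theta)=|\theta|$ for $|\theta|\ge c_0$, the form $H_0$ equals the squared norm up to a factor $1+O(1/T_0)$.

(ii) We have $\p_{t_0}\hat w_j=-\hat w_{j+1}/T_p$. Pair \eqref{window} for $j=0$ with $\hat w_0$, and take the imaginary part. This gives
$$\pi T_pH_p'=-\sum_k\int S_pF_k\,d\theta,\qquad F_k(\theta)=\im\lan V_k\hat w_0(\theta-\om\cdot k),\hat w_0(\theta)\ran .$$
For $p=0$ we conclude by \eqref{loc}. Let $p\ge1$. Since $V$ is real, $F_{-k}(\theta-\om\cdot k)=-F_k(\theta)$, and so
$$\pi T_pH_p'=-\frac12\sum_k\int\big(S_p(\theta)-S_p(\theta-\om\cdot k)\big)F_k(\theta)\,d\theta .$$
The terms with $|k|>\rho_p$ contribute $O(\rho_p^{-s}T_p)$. If $|k|\le\rho_p$ and $\theta\notin Y_p$, then $\theta$ and $\theta-\om\cdot k$ lie in the same set $\Omega_p^\pm$, and the integrand vanishes. The integrals over $Y_p$ are bounded by Lemma \ref{conc}.

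(iii) Write $T=T_p$ and $T'=T_{p+1}$, and let $W=\chi((t-t_0)/T')v$. By Lemma \ref{coherent}(i) and (iii), $G_{p+1}=G_p$ outside $\Theta_p\cup\Theta_{p+1}$. Lemma \ref{conc}, used at both scales with the window $T'$, gives
$$H_{p+1}(t_0)=\frac1{\pi T'}\int G_p\|\hat W\|^2d\theta+O(N_p^{-1}).$$
Let $\chi_{t_1}=\chi((\cdot-t_1)/T)$. By Plancherel's formula, $T^{-1}\int\|\widehat{\chi_{t_1}W}\|^2dt_1$ is the convolution of $\|\hat W\|^2$ with the probability density $T|\hat\chi(T\theta)|^2/2\pi$. Convolution with this density changes $G_p$ by $O(N_p^{\tau+3}/T)$. Hence
$$H_{p+1}(t_0)=\frac1{\pi TT'}\iint G_p\|\widehat{\chi_{t_1}W}\|^2d\theta\,dt_1+O(N_p^{-1}).$$
On the support of $\chi_{t_1}$, the functions $\chi_{t_1}W$ and $\chi((t_1-t_0)/T')\chi_{t_1}v$ differ by $O(T/T')$ in the norm $\|\cdot\|_t$. By \eqref{half},
$$H_{p+1}(t_0)=\frac1{T'}\int\chi^2\Big(\frac{t_1-t_0}{T'}\Big)H_p(t_1)\,dt_1+O(N_p^{-1}).$$
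Finally, (ii) gives $H_p(t_1)=H_p(t_0)+O(N_p^{-1})$ in this integral.
\end{proof}

\subsection{Summing up}

\begin{proof}[Proof of Proposition \ref{stable}]
Let $\mu(T)$ be the supremum of $\|v\|_t/\|v\|_{t'}$ over all nonzero solutions and all $|t-t'|\le T$. We have $|\p_t\log\|v\|_t|\lesssim N_0^{-s}$. So $\mu$ is continuous and $\mu(T_0)<2$.

Suppose that $\mu(T_*)=2$ for some $T_*$, and choose $p$ with $T_p\le T_*<T_{p+1}$. Then $\mu(2T_*)\le4$. Lemma \ref{forms}(i), together with (iii) at the scales $0,\dots,p-1$, gives
$$H_p(t)=\big(1+O(N_0^{-1})\big)\|v\|_t^2\qquad\text{for all }t,$$
with a constant independent of $p$. Lemma \ref{forms}(ii) gives $|H_p(t)-H_p(t')|\lesssim N_p^{-1}\|v\|_{t'}^2$ for $|t-t'|\le T_*$. Hence $\mu(T_*)\le1+O(N_0^{-1})$, a contradiction.
\end{proof}

\section{Proof of the abstract theorem.}\label{s6}

We look for a zero of
$$F(\om,u)=(\om\cdot\p_\varphi)^2u+Au-\eps f(\varphi,x,u).$$
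Its differential in $u$ is $L(0)$, with the potential $V[u]=-\eps\p_uf(\varphi,x,u)$. In this section $\|\cdot\|$ is the norm of $L^2(\T^n\times M)$. Fix
$$r_1=r+r_0+n+d,\qquad\sigma=100\tau^2+4r_1+s,$$
and put
$$Z_0=N_0=\eps^{-1/(\sigma+1)},\qquad Z_{j+1}=Z_j^{1+1/\sigma}.$$
We start from $u_0=0$. For small $\eps$ we have $\|F(\om,u_0)\|\le Z_0^{-\sigma}$.

\subsection{The Newton step}

We construct $u_j\in\Vc(Z_j)$ such that, for $j\ge1$,
\begin{equation}\label{newton}
\|F(\om,u_j)\|\le Z_j^{-\sigma},\qquad\|u_j-u_{j-1}\|_{H^{r_1}}\le Z_j^{-\sigma/2}.
\end{equation}
As long as these bounds hold, $V^{(j)}=V[u_j]$ is admissible, and
\begin{equation}\label{Vclose}
\|V^{(j)}-V^{(i)}\|_\infty\le Z_i^{-\sigma/2}\qquad\text{for }j\ge i .
\end{equation}

\begin{lemma}\label{stepN}
Suppose that $u_0,\dots,u_j$ have been constructed, and that $(\om,V^{(j)})$ satisfies the hypothesis of Proposition \ref{inverse} with $Z=Z_{j+1}$. Let $h$ minimize $\|F(\om,u_j)+L(0)h\|$ over $\Vc(Z)$. Then $u_{j+1}=u_j+h$ satisfies \eqref{newton}.
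\end{lemma}

\begin{proof}
We have $\|L(0)h\|\le\|F(\om,u_j)\|\le Z^{1-\sigma}$. Hence $\|h\|\le Z^{2\tau+1-\sigma}$, which gives the bound in $H^{r_1}$.

The part of $F(\om,u_j)$ with spectrum outside $|\ell|\le Z$, $\la_a\le Z$ comes only from $\eps f(\cdot,u_j)$. By the Moser composition estimate, this function has $H^l$ norm at most $C_lZ_j^l$ for every $l$. That part therefore has norm at most $C_lZ_j^{-l/\sigma}$, which is less than $Z^{-\sigma-1}$ for a fixed large $l$. By Proposition \ref{inverse}, the minimum is at most $2Z^{-\sigma-1}$. The quadratic remainder is $\lesssim Z^{n+d}\|h\|^2\le Z^{-\sigma-1}$.
\end{proof}

The minimizer is unique, and each $u_j$ is continuous in $\om$ on the set where it has been constructed. The next lemma supplies \eqref{taylor}.

\begin{lemma}\label{dep}
Suppose that $u_0,\dots,u_i$ have been constructed by Lemma \ref{stepN} at $\om$ and at $\om'=\om+\zeta$, with $|\zeta|\le Z_i^{-10\tau}$. There is a linear map $U:\R^n\to L^\infty$, depending only on $\om$ and $i$, with $\|U\|\le Z_i^{3\tau}$ and
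$$\|u_i(\om')-u_i(\om)-U\zeta\|_\infty\le Z_i^{7\tau}|\zeta|^2+Z_i^{-\sigma/2}.$$
\end{lemma}

\begin{proof}
The case $i=0$ is trivial. Let $e_j=u_j(\om')-u_j(\om)$. We first show by induction that $\|e_j\|\le Z_j^{-4\tau}$ for $j\le i$. Write $Z=Z_j$, with $j\geq1$. The bound for $j-1$ and \eqref{newton} give $\|e_j\|\le Z^{-3\tau}$.

Let $\mathcal T$ be the restriction of $\p_uF(\om,u_j(\om))$ to $\Vc(Z)$. By Proposition \ref{inverse} for $V^{(j-1)}$ and by \eqref{Vclose}, $\mathcal T$ has a left inverse $\mathcal T^+$ of norm at most $2Z^{2\tau}$. Subtracting the equations at $\om$ and $\om'$ gives
\begin{equation}\label{diff}
\mathcal Te_j+\p_\om F(\om,u_j(\om))\zeta=O\big(Z^{-\sigma}+|\zeta|^2+Z^2|\zeta|\|e_j\|+Z^{n+d}\|e_j\|^2\big),
\end{equation}
where $\|\p_\om F\|\lesssim1$. After applying $\mathcal T^+$, the last two terms can be absorbed on the left. So $\|e_j\|\lesssim Z^{2\tau}(|\zeta|+Z^{-\sigma})$, which closes the induction.

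Now insert this bound in \eqref{diff} for $j=i$, and put $U=-\mathcal T^+\p_\om F$. We conclude with the inequality $\|\cdot\|_\infty\lesssim Z^{n+d}\|\cdot\|$ on $\Vc(Z)$.
\end{proof}

\subsection{Iterative lemma}

Let $i(p)$ be the least $i$ with $Z_i\ge N_p^{1/(20\tau)}$. The conditions at scale $p$ are imposed on the early iterate $u_{i(p)}$. We have $Z_{i(p)}^{-\sigma/2}\le\eta_p$. So by \eqref{Vclose},
\begin{equation}\label{persist}
M_p(3)\text{ for }V^{(i(p))}\quad\Longrightarrow\quad M_p\text{ for every }V^{(j)}\text{ with }j\ge i(p).
\end{equation}

\begin{lemma}\label{iter}
There are Borel sets $\G_{-1}\supset\G_0\supset\G_1\supset\cdots$, with $\meas(\G_{p-1}\setminus\G_p)\le1/N_p$, such that for $\om\in\G_p$, $p\ge0$,
\begin{itemize}
\item[(i)] $V^{(i(p))}$ is defined and satisfies $M_p(3)$;
\item[(ii)] $u_j$ is constructed whenever $8nZ_j\le N_p$.
\end{itemize}
\end{lemma}

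\begin{proof}
Suppose $\G_{p-1}$ has been defined, and let $i=i(p)$. If $i=0$, then $V^{(0)}$ does not depend on $\om$. If $i\ge1$, then $p\geq1$ and $Z_i\le N_p^{1/(10\tau)}$. In that case $8nZ_i\le N_{p-1}$, so $u_i$ is constructed on $\G_{p-1}$. Lemma \ref{dep} and Taylor's formula for $\p_uf$ then give \eqref{taylor}, with $V'=-\eps\,\p_u^2f(\cdot,u_i)\,U$.

In both cases $V^{(i)}$ satisfies $M_0,\dots,M_{p-1}$ on $\G_{p-1}$, by \eqref{persist}. Let $\G_p$ be the subset on which it satisfies $M_p(3)$. Proposition \ref{measure} gives the measure bound.

For (ii), suppose that $u_j$ is constructed and that $8nZ_{j+1}\le N_p$. Let $p'\le p$ be the least index with $N_{p'}\ge8nZ_{j+1}$. Then $N_{p'}\le(8nZ_{j+1})^{6/5}$, so $i(p')\le j$. By \eqref{persist}, $V^{(j)}$ satisfies $M_0,\dots,M_{p'}$. Lemma \ref{stepN} now constructs $u_{j+1}$.
\end{proof}

\subsection{The limit and the proof of Theorem \ref{main}}

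Let $\G=\bigcap_p\G_p$. By A2 and Lemma \ref{iter},
$$\meas(\D\setminus\G)\lesssim N_0^{-\kappa},$$
which is at most $\eps^\alpha$ for $\alpha=\kappa/(2\sigma+2)$ and small $\eps$.

For $\om\in\G$, \eqref{newton} shows that $u_j$ converges in $H^{r_1}$ to a real function $u$ with $F(\om,u)=0$. Moreover $\|u\|_{C^{r_0}}\lesssim N_0^{-\sigma/2}$, so $\|u\|_{C^{r_0}}\le\eps^{1/3}$. The potential $V[u]$ is admissible, and for every $p$ it is within $\eta_p$ of $V^{(i(p))}$ in $L^\infty$. It therefore satisfies all the conditions $M_p$, and Proposition \ref{stable} gives the linear stability. \qed

\end{document}
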